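\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\reeb#1{\mathcal{R}(#1)}
\def\corank{\operatorname{corank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:small}}
\newtheorem*{introB}{Theorem \ref{thm:complexity}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Small systems of hypersurfaces and the computation of the Reeb number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reeb number of a closed manifold is the largest cycle rank of its Reeb graphs. It equals the cut number and the corank of the fundamental group. We prove that, for a triangulation with $t$ simplices, it is attained by hypersurfaces meeting the $1$-skeleton in $2^{O(t^6)}$ points. As a consequence the corank problem lies in NP. We also show that every finitely presented group has the same non-abelian free quotients as some closed hyperbolic $3$-manifold group. In each dimension $n\geq3$, the realization problem for a fixed graph with good orientation is solvable in polynomial time if its cycle rank is at most one, and is NP-complete otherwise.
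\end{abstract}

\section{Introduction}

Let $f$ be a Morse function on a closed connected manifold $M$ of dimension $n\geq2$. Collapsing every component of every level set to a point produces a finite oriented graph, the Reeb graph of $f$. The largest cycle rank obtained in this way is the Reeb number $\reeb{M}$. Michalak \cite[Theorem 6.4]{Michalak} showed that this number governs the realization problem: a graph $\Gamma$ with good orientation is orientation-preserving homeomorphic to the Reeb graph of a Morse function on $M$ exactly when $\beta_1(\Gamma)\leq\reeb{M}$. By \cite[Theorem 5.2]{Michalak}, which builds on \cite{Cornea,Gelbukh,Jaco}, the Reeb number is equal to each of the following:
\begin{itemize}
\item the corank of $\pi_1(M)$, i.e. the largest rank of a free quotient,
\item the cut number of $M$, i.e. the largest number of disjoint two-sided hypersurfaces with connected complement.
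\end{itemize}
What remains of the realization problem is therefore the following question.

\begin{problem}\label{problem}
Given a triangulated closed manifold $M$, how can one compute $\reeb{M}$ and find hypersurfaces, or a function, attaining it?
\end{problem}

The question about functions is raised in \cite[Section 7]{Michalak} and again in \cite{Michalak2}. Stallings \cite{Stallings} had asked for a way to compute the corank by means of hypersurfaces. The corank is computable by the work of Makanin and Razborov \cite{Makanin,Razborov}, and Elder--Shen--Wei\ss{} \cite[Open question 5.1]{ESW} asked for bounds on its complexity. The best one known to us is the recent polynomial space algorithm of \cite{PSPACE}. That paper also identifies the corank of a right-angled Artin group with the independence number of its graph, which gives NP-hardness for groups when the rank is part of the input.

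We answer Problem \ref{problem} with a singly exponential bound, of the kind familiar for fundamental normal surfaces.

\begin{introA}
There is a constant $c$ with the following property. Let $M$ be a closed connected manifold of dimension $n\geq2$, triangulated with $t$ simplices, and let $r=\reeb{M}$. Then $M$ contains a system of $r$ hypersurfaces of weight at most $2^{ct^6}$. If the epimorphisms $\pi_1(M)\to\F_r$ have only finitely many kernels, then each of these kernels comes from such a system, and there are at most $2^{ct^7}$ of them.
\end{introA}

The intersection numbers of such a system with the edges form a certificate which can be checked in polynomial time, and the same holds for arbitrary finitely presented groups (Corollary \ref{cor:np}). This gives the upper bound in our second result.

\begin{introB}
Fix $n\geq3$ and a finite connected graph $\Gamma$ with good orientation. The problem of deciding whether $\Gamma$ is realizable on a given triangulated closed $n$-manifold is in {\rm P} if $\beta_1(\Gamma)\leq1$ and is {\rm NP}-complete if $\beta_1(\Gamma)\geq2$. It stays in {\rm NP} when $\Gamma$ is part of the input. For every $r\geq2$ it is {\rm NP}-hard to distinguish orientable $n$-manifolds with $\reeb{M}=1$ from those with $\reeb{M}\geq r$.
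\end{introB}

The lower bound rests on Theorem \ref{thm:universal}: every finitely presented group has the same non-abelian free quotients as the group of a closed orientable $3$-manifold, which may be taken hyperbolic. Manifolds of dimension three with small cut number and large first Betti number were found by Harvey \cite{Harvey}, Leininger--Reid \cite{LR} and Sikora \cite{Sikora}. Our theorem produces such examples from the groups $\Z^g$. A universality theorem in a similar spirit, for representation varieties, is due to Kapovich--Millson \cite{KM}.

The main work is Theorem \ref{thm:short}, which deforms every epimorphism onto a free group to a short homomorphism without lowering the rank of the image. Equations and inequations cannot protect this rank, since any finite set of non-trivial elements of $\F_r$ survives under some map to $\F_2$. We control it by homology modulo $2$; a modular criterion also underlies \cite{PSPACE}. We encode a homomorphism by pairings of intervals, as in \cite{AHT,BF,Makanin}, and glue each pairing gradually from its middle by Stallings folds \cite{Folds}. The pattern of gluing changes only linearly many times. On a long range of scales without a change we extract independent relations, in the spirit of Gaboriau \cite{Gaboriau}. These reduce to a surface, on which we shorten by a homeomorphism, an idea going back to Razborov \cite{Razborov}.

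Section \ref{sec:basic} fixes the terminology. Section \ref{sec:depths} studies the gluing process, and Section \ref{sec:short} contains the shortening argument. In Section \ref{sec:small} we return to manifolds and prove Theorem \ref{thm:small}. Section \ref{sec:three} treats $3$-manifold groups, and Section \ref{sec:complexity} proves Theorem \ref{thm:complexity}.

\section{Basic notions}\label{sec:basic}

Manifolds and triangulations are smooth, and closed manifolds given as input are connected. In algorithmic statements the input complex is promised to triangulate a manifold. The \textbf{size} of a presentation is the number of generators plus the total length of the relators.

An orientation of a graph is \textbf{good} if it comes from a real function which is strictly monotonic on edges and has local extrema only at vertices of degree $1$. A graph is \textbf{realizable} on $M$ if it is orientation-preserving homeomorphic to the Reeb graph of a Morse function on $M$.

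A \textbf{system of $r$ hypersurfaces} in $M$ consists of $r$ disjoint closed connected co-oriented hypersurfaces whose union has connected complement. Reading the crossings of loops gives an epimorphism $\pi_1(M)\to\F_r$. The \textbf{weight} of a system transverse to a triangulation is the number of its points on the $1$-skeleton.

Let $\F=\F_r$, $r\geq1$, be a free group with a fixed basis. We write $|g|$ for the reduced length of $g$, and $g\equiv h$ if $g$ and $h$ are equal in $H_1(\F;\Z_2)$.

\begin{definition}
A homomorphism $\varphi\colon G\to\F$ is \textbf{full} if no non-zero homomorphism $\F\to\Z_2$ vanishes on its image.
\end{definition}

Epimorphisms are full, and the image of a full homomorphism is free of rank at least $r$. So a full homomorphism exists if and only if $\corank(G)\geq r$.

\begin{definition}
A family $(\varphi_\nu)_{\nu\in\Z}$ of homomorphisms from a group or groupoid to $\F$ is a \textbf{pencil} if for every element $x$, or equivalently every generator,
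\begin{equation}\label{eq:pencil}
\varphi_\nu(x)=g_0h_1^\nu g_1\cdots h_j^\nu g_j
\end{equation}
with $g_i,h_i\in\F$ independent of $\nu$. Two full homomorphisms are \textbf{deformation equivalent} if they are joined by a finite chain of pencils of full homomorphisms.
\end{definition}

\begin{lemma}\label{lem:zeros}
If a product of the form \eqref{eq:pencil} is trivial for infinitely many $\nu$, then it is trivial for all $\nu$.
\end{lemma}

\begin{proof}
Embed $\F$ discretely in $\operatorname{PSL}_2(\R)$ and lift each $h_i$ to a matrix with positive eigenvalues. The entries of the product are sums of terms $p(\nu)e^{\kappa\nu}$ with $p$ a polynomial and $\kappa$ real. Such a sum vanishes identically or has finitely many real zeros. Apply this to the off-diagonal entries and to the difference of the diagonal ones.
\end{proof}

A presentation is \textbf{triangular} if all relators have length three and every generator occurs in a relator. By adding generators, a presentation of size $t$ is converted to a triangular one of size $O(t)$. Fix a triangular presentation of $G$, and let $k$ be six times the number of relators.

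A \textbf{length function} assigns integers $l(x)\geq0$ to the generators so that the three values in each relator satisfy the triangle inequalities and have even sum. Its \textbf{diagram} $D$ is a disjoint union of paths made of unit edges. There is one path of length $l(x)$ for each generator $x$, and one, called a \textbf{side}, for each occurrence of $x^{\pm1}$ in a relator. The diagram carries \textbf{pairings}. A pairing is an isometry between two segments, its \textbf{bases}, whose common length is its \textbf{width}. There are two kinds:
\begin{itemize}
\item each side is paired with the path of its generator, preserving or reversing direction according to the exponent;
\item if the sides of a relator have lengths $a,b,c$ in cyclic order, starting from any side, then the last $(a+b-c)/2$ edges of the first are paired with the initial $(a+b-c)/2$ edges of the second, reversing direction.
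\end{itemize}
Each side is divided by a \textbf{cut point} into two bases of the second kind. We omit pairings of width $0$. There are at most $k$ components and at most $k$ pairings, and
\begin{equation}\label{eq:ends}
\text{each pairing maps some endpoint of a component to an endpoint of a component.}
\end{equation}

A \textbf{labelling} $\psi$ of a graph assigns elements of $\F$ to directed edges, with inverse elements on opposite directions. It extends to paths by multiplication. A labelling of $D$ is \textbf{admissible} if the two bases of each pairing, directed compatibly, have equal labels. The sides of a relator then read $uv^{-1},vw^{-1},wu^{-1}$, so the labels of the generator paths define a homomorphism, again denoted by $\psi$.

Conversely, a homomorphism $\varphi\colon G\to\F$ gives the length function $l(x)=|\varphi(x)|$. Spelling reduced words along its diagram gives an admissible labelling by single letters, which the pairings preserve. Let $\|\varphi\|$ be the number of edges of this diagram. For any admissible labelling $\psi$ of any diagram we have
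\begin{equation}\label{eq:cost}
\|\psi\|\leq\sum_e|\psi(e)|,
\end{equation}
where $e$ runs over undirected edges. A full homomorphism is \textbf{minimal} if it minimizes $\|\cdot\|$ in its deformation class.

\section{Periods and critical depths}\label{sec:depths}

In this section $\varphi$ is minimal and $D$ is its diagram, labelled by letters. Put
$$E=8(3k+1)3^k.$$
The first lemma adapts the classical bound on the exponent of periodicity (cf. \cite{KP}).

\begin{lemma}\label{lem:period}
For every $p\geq1$, a segment of $D$ whose word has period $p$ is shorter than $Ep$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal segment of period $p$ and length at least $2p$. Distinct runs share fewer than $p$ edges, so a point is interior to at most two runs. A run with a cut point in its interior is divided by it into two \emph{pieces}. Every other run is a single piece. If the lemma fails, some piece has length $\ell_*\geq Ep/2$.

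For each run with two pieces, of lengths $a$ and $b$, write the equation $y_a+y_b=y_{a+b}$. There are at most $k$ equations. Their unknowns together with $y_{\ell_*}$ number at most $3k+1$. By Cramer's rule, the cone of non-negative solutions is spanned by integer vectors with entries at most $3^k$. The solution $y_\ell=\ell$ is a non-negative combination of at most $3k+1$ of them. One of these, $v$, has $v_{\ell_*}>0$ and coefficient at least $4p$. Hence $4pv_\ell\leq\ell$ for all $\ell$, where we put $v_\ell=0$ for lengths which are not among the unknowns.

In each piece of length $\ell$ with $v_\ell>0$ choose a block of $2pv_\ell$ edges at distance at least $p$ from both ends of the piece. The blocks are disjoint, and each reads a square $u^2$. Relabel every block so that it reads $u^{2\nu}$, and call the resulting labelling $\psi_\nu$.

Let $\nu\geq0$. In a base, take the maximal segments of period $p$ and length at least $2p$, and remove $p$ edges from both ends of each. The remaining segments have no common edges, contain all blocks in the base, and correspond under the pairing. By the equations for $v$, corresponding segments contain blocks of the same total length. The result of inserting or deleting whole periods in a periodic word depends only on their total number. Thus $\psi_\nu$ is admissible.

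By Lemma \ref{lem:zeros} the relators of $G$ hold for negative $\nu$ too. We get a pencil with $\psi_1=\varphi$, whose members are full because $\psi_\nu(x)\equiv\varphi(x)$. By \eqref{eq:cost}, $\|\psi_0\|<\|\varphi\|$, a contradiction.
\end{proof}

For an integer $m\geq0$, called the \textbf{depth}, let $\Gamma_m$ be the graph obtained from $D$ by gluing, for each pairing of width $w\geq2m$, the middle segments of length $w-2m$ of its two bases. The letters descend to $\Gamma_m$, so no edge is identified with its reverse. We have $\Gamma_m=D$ for large $m$, and there are quotient maps $\Gamma_m\to\Gamma_{m-1}$. The definition gives the following property.
\begin{itemize}
\item[(T)] If two distinct directed edges of $D$ have the same image in $\Gamma_m$, then the segment of length $2m+1$ centred at the first is carried to the one centred at the second by a chain of pairings and their inverses, each defined on the whole current segment.
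\end{itemize}

A pairing of width $w$ has two \textbf{ends}. An end $z$ determines two \textbf{rays} $\alpha_z,\beta_z\colon[0,w]\to D$, which run along the two bases from corresponding endpoints. There are at most $2k$ ends and $4k$ rays. For a ray $\alpha$ let $\alpha^m$ be the edge directed from $\alpha(m)$ to $\alpha(m-1)$. For $m\geq1$ write $\alpha\approx_m\alpha'$ if $\alpha=\alpha'$, or if both rays have length at least $2m$ and the directed edges $\alpha^m$, $\alpha'^{\,m}$ have the same image in $\Gamma_m$.

\begin{definition}
A depth $m\geq1$ is \textbf{critical} if $m=1$ or if one of the following holds:
\begin{enumerate}[(a)]
\item some pairing has width $2m-2$ or $2m-1$,
\item $\Gamma_m\to\Gamma_{m-1}$ is not a homotopy equivalence,
\item the equivalence relations $\approx_m$ and $\approx_{m-1}$ differ.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:critical}
There are at most $6k+1$ critical depths, and $\chi(\Gamma_m)\geq-k$ for all $m$.
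\end{lemma}

\begin{proof}
Each pairing causes (a) once. As $m$ decreases, the gluing of a pairing starts by identifying two vertices, which lowers $\chi$ by at most one. It continues by folds, i.e. identifications of two edges with a common initial vertex. A fold is a homotopy equivalence or raises $\chi$ by one. This gives $\chi(\Gamma_m)\geq-k$. Moreover, $\chi(\Gamma_0)$ is at most the number of components of $D$, which is $\chi(D)$. So at most $k$ folds raise $\chi$, and (b) without (a) occurs at most $k$ times.

Let $\alpha\approx_m\alpha'$ with $m\geq2$. Either $\alpha^m=\alpha'^{\,m}$ in $D$, or (T) provides a chain. This chain also carries $\alpha^{m-1}$ to $\alpha'^{\,m-1}$, keeping at least $m-1$ edges on both sides within each base. In both cases $\alpha\approx_{m-1}\alpha'$. So the classes only merge as $m$ decreases, and (c) occurs at most $4k$ times.
\end{proof}

Between critical depths the pairings can be replaced by independent relations.

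\begin{proposition}\label{prop:independent}
Let $T\geq2$ be an integer and $Q=2kET^{4k^2+1}$. Suppose that some pairing has width at least $2(2Q)^{6k+2}$. Then there are integers $\mu\geq1$ and $m=T\mu$ and a set $Z$ of ends with the following properties.
\begin{enumerate}[(i)]
\item Every pairing is \textbf{narrow}, of width at most $2\mu$, or \textbf{wide}, of width at least $2m$. Some pairing is wide, and $Z$ consists of ends of wide pairings.
\item Let $\psi$ be a labelling of $\Gamma_m$ which agrees with $\varphi$ on every edge of the narrow bases and of the segments $\alpha[0,\mu]$ of wide rays. If
\begin{equation}\label{eq:relation}
\psi(\alpha_z[\mu,m])=\psi(\beta_z[\mu,m])
\end{equation}
for all $z\in Z$, then \eqref{eq:relation} holds for all wide ends, and $\psi$ pulls back to an admissible labelling of $D$.
\item For every $Y\subset Z$, the paths $\alpha_z[\mu,m]$ and $\beta_z[\mu,m]$, $z\in Y$, together cover at least $|Y|(m-\mu)$ undirected edges of $\Gamma_m$.
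\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}. We choose the depths. By Lemma \ref{lem:critical}, one of the disjoint intervals $[(2Q)^i,(2Q)^iQ]$, $0\leq i\leq6k+1$, contains no critical depth. Call it $[m_0,m_1]$. Each width is less than $2m_0$ or at least $2m_1$, and the second case occurs. We call the pairings narrow and wide accordingly. The relation $\approx_s$ is the same for all $s\in[m_0,m_1]$; denote it by $\approx$.

For wide ends $z,y$, say that $j\geq1$ is an \emph{offset of $z$ in $y$} if $\alpha_z[0,m_1]$ and $\alpha_y[j,j+m_1]$ read the same word. Two offsets $j<j'\leq m_1/E$ for the same pair would give a segment of period $j'-j$ and length greater than $m_1$, contrary to Lemma \ref{lem:period}. So at most $4k^2$ numbers $j\leq m_1/E$ are offsets. Hence one of the intervals $(T^im_0,T^{i+1}m_0]$, $0\leq i\leq4k^2$, contains no offset. Call it $(\mu,m]$. Then $m\leq m_1/(2kE)$.

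Form a graph whose vertices are the $\approx$-classes of wide rays, with one edge joining the classes of $\alpha_z$ and $\beta_z$ for each wide end $z$. Let $Z$ be the edge set of a maximal forest. This gives (i).

\textbf{Step 2}. We prove (ii). Write $z\to y$ if $z$ has an offset $j\leq\mu$ in $y$. This relation has no directed cycle. Otherwise the offsets along a simple cycle through $z$ would add up to a period of $\alpha_z[0,m_1]$ not exceeding $2k\mu\leq m_1/E$, contrary to Lemma \ref{lem:period}. We may therefore prove \eqref{eq:relation} for $z\notin Z$ assuming it for all $y$ with $z\to y$.

Let $y$ be a wide end of width $w$, and let $j\geq0$ satisfy $j+2m_1\leq w$. Then
\begin{equation}\label{eq:step}
\psi(\alpha_y[j,j+m_1])=\psi(\beta_y[j,j+m_1])
\end{equation}
in each of two cases. The first is $j\geq m$, when the two paths coincide in $\Gamma_m$. The second is that $j\leq\mu$ and $y$ satisfies \eqref{eq:relation}; to see this, split the paths at $\mu$ and $m$.

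The classes of $\alpha_z$ and $\beta_z$ are joined by a path in $Z$. Applying (T) at depth $m_1$ within each class, we carry $\alpha_z[0,m_1]$ to $\beta_z[0,m_1]$ by a sequence of steps, each exchanging $\alpha_y[j,j+m_1]$ and $\beta_y[j,j+m_1]$ for some $y$ and $j$ with $j+2m_1\leq w$. For an edge of the forest, $j=0$ and $y\in Z$. For a step supplied by (T), the segment extends within the base by one edge at its beginning, so $j\geq1$ is an offset of $z$ in $y$. Thus $j>m$, or $j\leq\mu$ and $z\to y$. So \eqref{eq:step} holds at every step, and $\psi(\alpha_z[0,m_1])=\psi(\beta_z[0,m_1])$. Cancelling the equal labels over $[0,\mu]$ and $[m,m_1]$ gives \eqref{eq:relation}.

A wide base consists of its glued middle part and two segments of the form $\alpha[0,m]$. Narrow bases keep their letters. Hence $\psi$ is admissible.

\textbf{Step 3}. We prove (iii). For $z\in Z$ and $\mu<s\leq m$, join the undirected edges $\alpha_z^s$ and $\beta_z^s$ of $\Gamma_m$ by a \emph{link} of level $s$. It is enough to show that the links form a forest, since the $|Y|(m-\mu)$ links coming from $Y$ then touch at least that many edges.

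Suppose there is a cycle of links, and let $s$ be its least level. A link of higher level joins edges with the same image in $\Gamma_s$. So there are distinct edges $e_1,\ldots,e_j$ of $\Gamma_s$, $j\geq1$, joined cyclically by distinct links of level $s$. They have a common image in $\Gamma_{s-1}$. Direct them so that they read the same letter. For each of these links, $\alpha_z^s$ and $\beta_z^s$ have the same letter and the same initial vertex in $\Gamma_s$. So either both have the chosen direction, and the linked edges share their initial vertex, or neither does, and the linked edges share their terminal vertex.

If all links are of one kind, the corresponding ends form a cycle in the forest $Z$, because $\approx_s$ equals $\approx$. This is impossible. Otherwise, traverse the edges at which the kind changes, alternately forwards and backwards. This is a non-trivial cyclically reduced loop in $\Gamma_s$ whose image in $\Gamma_{s-1}$ is contractible. But $s$ is not critical, a contradiction.
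\end{proof}

\section{Shortening of homomorphisms}\label{sec:short}

Homeomorphisms of surfaces in this section fix the boundary pointwise. We use two known facts about a compact connected surface.
\begin{itemize}
\item[(S1)] Given two families, each consisting of at most $q$ disjoint properly embedded arcs and circles, some homeomorphism moves the second so that it crosses the first $O(q^4)$ times. The constant is absolute, and the surface may be non-orientable \cite[Theorem 1.2]{MSTW}.
\item[(S2)] Dehn twists generate the mapping class group, unless the surface is non-orientable of genus at least two. In that case they generate a subgroup of index two. The crosscap slide, a standard homeomorphism supported on an embedded one-holed Klein bottle, lies outside this subgroup \cite{Lickorish,Stukow}.
\end{itemize}

Let $a_1,\ldots,a_q$ be disjoint proper arcs which meet every component of a compact surface $\Sigma$ and cut it into discs. Let $\Pi$ be the fundamental groupoid of $\Sigma$ based at their endpoints. It is generated by the $a_i$ and the $2q$ \emph{boundary arcs} into which the endpoints divide $\partial\Sigma$. Fix a homomorphism $u\colon\Pi\to\F$. Call a homomorphism $u'$ \textbf{allowed} if it agrees with $u$ on the boundary arcs and $u'\equiv u\circ\theta$ for some homeomorphism $\theta$ of $\Sigma$.

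The next lemma is a version of the bound of Lysenok--Myasnikov \cite{LM} for quadratic equations which keeps track of homology and of deformations.

\begin{lemma}\label{lem:surface}
Suppose that the values of $u$ on the boundary arcs have length at most $b$, where $b\geq r$. Then a finite chain of pencils of allowed homomorphisms joins $u$ to some $u'$ with $|u'(a_i)|\leq Cq^{13}b$ for all $i$. Here $C$ is an absolute positive integer.
\end{lemma}

\begin{proof}
Represent $u$ by a map to a wedge of $r$ circles which spells reduced words on the boundary arcs and is transverse to the midpoints of the circles. Their preimage is a family $P$ of disjoint co-oriented arcs and circles, each carrying a basis letter, and $u$ is read from crossings with $P$.

Suppose that a circle of $P$ is zero in $H_1(\Sigma;\Z_2)$, or that two circles with the same letter are equal there. Raising the letter on this circle, or on both circles, to the power $\nu$ changes no value modulo $2$. So it defines a pencil of allowed homomorphisms, and $\nu=0$ deletes the circles. Repeat this as long as possible, and let $u_1$ be the resulting homomorphism.

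Now no circle of $P$ bounds a disc. No arc of $P$ cuts off a disc without base points, since the boundary words are reduced. The surface has at most $q$ components, $2q$ base points and $\chi(\Sigma)\geq-q$. By the usual Euler characteristic count, $P$ falls into $O(q)$ classes of parallel curves, where the strip between parallel arcs must contain no base point. A class of arcs has at most $b$ members. A class of circles has at most $r\leq b$ members, since their letters are distinct. Apply (S1), in each component, to the $a_i$ and to one curve from each class, and keep the other curves close to their representatives. We get a homeomorphism $\theta$ with $|u_1(\theta a_i)|=O(q^4b)$.

We want $\theta$ to be a product of Dehn twists. Suppose this fails on some component. By (S2) the component is non-orientable of genus at least two. So it contains disjoint arcs $d_1,d_2$ with ends in a small boundary interval $J$ free of base points, such that a regular neighbourhood of $J\cup d_1\cup d_2$ is a one-holed Klein bottle. By (S1) we may assume that $d_1\cup d_2$ crosses the $a_i$ in $O(q^4)$ points. Let $\sigma$ be the crosscap slide supported in a thin such neighbourhood. At each crossing it changes $a_i$ by a detour running a bounded number of times along $d_1$ and $d_2$. Hence $\sigma a_i$ is homotopic to a path crossing the arcs $O(q^8)$ times, and so is a product of $O(q^9)$ generators of $\Pi$. Replace $\theta$ by $\theta\sigma$ on each such component. Then $|u_1(\theta a_i)|=O(q^{13}b)$, and by (S2) $\theta$ is isotopic to a product of Dehn twists.

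For an allowed $u'$ and a Dehn twist $\tau$, the family $u'\circ\tau^\nu$ is a pencil of allowed homomorphisms. So a chain of such pencils joins $u_1$ to $u_1\circ\theta$.
\end{proof}

\begin{theorem}\label{thm:short}
Let $G$ have a presentation of size $t$. Every full homomorphism $G\to\F_r$ is deformation equivalent to one which sends all generators to words of length $2^{O(t^6)}$. The implied constant is absolute.
\end{theorem}

\begin{proof}
Pass to a triangular presentation, so that $r\leq k=O(t)$. Let $\varphi$ be minimal in the given class. Put
$$q=15k,\qquad L=4qE,\qquad K=Cq^{13}L^{2k+1},\qquad T=2kLK^{q+1}+2.$$
Then $\log K=O(k^2)$ and $\log T=O(k^3)$, so the width required in Proposition \ref{prop:independent} is $2^{O(k^6)}$. Every non-zero $|\varphi(x)|$ is the width of a pairing. It thus suffices to derive a contradiction from the existence of $\mu$, $m$ and $Z$ as in that proposition. We shall relabel all long parts of $\Gamma_m$ by shorter words.

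\textbf{Step 1}. We divide $\Gamma_m$ into branches. Mark the images of the endpoints of components and bases, and of the points $\alpha(\mu),\alpha(m)$ on wide rays. There are at most $14k$ marked vertices. Each gluing at a preimage of an unmarked vertex extends over both adjacent edges. These two edges, directed away from the vertex, carry different letters because the words are reduced. So an unmarked vertex has degree $2$, and paths from $D$ pass through it without turning back. The marked vertices cut $\Gamma_m$ into paths, which we call \emph{branches}. By Lemma \ref{lem:critical} their number is at most $14k-\chi(\Gamma_m)\leq q$. Write $|e|$ for the length of a branch $e$.

For $z\in Z$ let $R_z$ be the path $\alpha_z[\mu,m]$ followed by the reverse of $\beta_z[\mu,m]$. It is a word in the branches, and \eqref{eq:relation} says that $\psi(R_z)=1$. Suppose that the segment $\alpha[\mu,m]$ of a wide ray crosses a directed edge of $\Gamma_m$ at two places at distance $p$. By (T) there is a segment of period $p$ and length $2m+1+p$, so $p>2m/E$ by Lemma \ref{lem:period}. Hence each directed edge is crossed at most $E$ times. So $\alpha[\mu,m]$ consists of at most $L/2$ branches, and $R_z$ of at most $L$. Since a wide ray exists, some branch has length at least $(m-\mu)/L>2k\mu K^{q+1}$.

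Choose $s=2k\mu K^i$, $0\leq i\leq q$, such that no branch has length in $(s,Ks]$. Call a branch \emph{short} if $|e|\leq s$ and \emph{long} if $|e|>Ks$. Long branches exist. The narrow bases and the segments $\alpha[0,\mu]$ consist of short branches.

\textbf{Step 2}. We reduce the words $R_z$ to a surface. As long as some long branch occurs exactly once in all the remaining words together, remove the word containing it and call that branch \emph{eliminated}. Let $Y\subset Z$ index the words left at the end, and let $\gamma_e$ be the number of occurrences of $e^{\pm1}$ in them. These words have total length $2|Y|(m-\mu)$ in $\Gamma_m$. So Proposition \ref{prop:independent}(iii) gives
$$\sum_{\gamma_e>0}(\gamma_e-2)|e|\leq0.$$
Short branches contribute at least $-qs$. Long branches have $\gamma_e\neq1$ and $|e|>qs$. Therefore every long branch has $\gamma_e\in\{0,2\}$. Call a long branch \emph{free} if $\gamma_e=0$ and it is not eliminated.

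If $R_z$, $z\in Y$, contains a long branch, write it cyclically as $e_1c_1\cdots e_jc_j$, with the $e_i$ long and the $c_i$ possibly empty words in short branches. Take a $2j$-gon with these sides. Glue all the polygons along equal long branches. The result is a compact surface $\Sigma$, possibly empty. The long branches with $\gamma_e=2$ are disjoint proper arcs cutting it into discs, and the $c_i$ are the boundary arcs. Since $\varphi(R_z)=1$, the labelling $\varphi$ defines a homomorphism $u\colon\Pi\to\F$. It satisfies the hypothesis of Lemma \ref{lem:surface} with $b=Ls$.

\textbf{Step 3}. We construct new homomorphisms. Choose an allowed $u'$, and for each free branch $e$ choose an element $g_e\equiv\varphi(e)$. Keep the letters on short branches, label the arcs of $\Sigma$ by $u'$, and label free branches by $g_e$. Then solve the removed equations $\psi(R_z)=1$ for the eliminated branches, in the reverse order of removal. This is possible because an eliminated branch occurs once in its own word and not at all in the words remaining after it. Place the label of each long branch on one of its edges, and put $1$ on the others.

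By Proposition \ref{prop:independent}(ii) we obtain an admissible labelling of $D$, and thus a homomorphism $\psi\colon G\to\F$. The choice $u'=u$, $g_e=\varphi(e)$ returns the homomorphism $\varphi$.

\textbf{Step 4}. We show that every such $\psi$ is full. Let $\lambda\colon\F\to\Z_2$ vanish on its image. Then $\lambda\psi$ is zero on each component of $D$. So it is the coboundary of a function $h$ on the vertices of $D$ which vanishes at the endpoints of all components. By \eqref{eq:ends}, a wide pairing of width $w$ has an end $z$ with $h(\alpha_z(0))=h(\beta_z(0))=0$. By Proposition \ref{prop:independent}(ii), $\psi(\alpha_z[0,j])=\psi(\beta_z[0,j])$ for $m\leq j\leq w-m$. Hence $h$ descends to $\Gamma_m$.

Give each endpoint of an arc of $\Sigma$ the value of $h$ at the corresponding endpoint of its branch. On every generator of $\Pi$, the value of $\lambda u'$ is the sum of $h$ over the two endpoints. This is clear except for a word $c_i$ that jumps from the end of $R_z$ to its beginning, and there $h$ does not change because $\psi(R_z)=1$. Thus $\lambda u'$ depends only on the endpoints of a path, and so it is invariant under homeomorphisms of $\Sigma$. As $u'$ is allowed, $\lambda u'=\lambda u$.

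Consequently $\lambda\psi$ and $\lambda\varphi$ agree on the arcs of $\Sigma$, as well as on short and free branches. Both vanish on all $R_z$, so they agree on eliminated branches too. Hence $\lambda$ vanishes on the image of $\varphi$, and $\lambda=0$.

\textbf{Step 5}. Take $u'$ from Lemma \ref{lem:surface}, and take each $g_e$ of length at most $r$. The kernel of $\F\to H_1(\F;\Z_2)$ is generated by squares, so $g_e$ is reached from $\varphi(e)$ through families of the form $gh^{2\nu}$. The substitutions in Step 3 preserve the form \eqref{eq:pencil}. By Step 4, the resulting $\psi$ is deformation equivalent to $\varphi$.

All branches which are not eliminated have labels of length at most $Cq^{13}Ls$. There are at most $2k$ eliminated branches, and solving for each one multiplies this bound by at most $L$. So every long branch has $|\psi(e)|\leq Ks<|e|$. The components of $D$ are concatenations of branches, and they cover $\Gamma_m$. By \eqref{eq:cost}, $\|\psi\|<\|\varphi\|$, contrary to minimality.
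\end{proof}

\section{Reeb number and small systems of hypersurfaces}\label{sec:small}

Call a length function $l$ \textbf{two-sided} if no chain of pairings reverses an edge of its diagram. In this case let $\Delta(l)$ be the graph obtained by gluing all pairings completely and identifying the endpoints of all components to one base point.

\begin{lemma}\label{lem:delta}
The generator paths define an epimorphism $\pi_l\colon G\to\pi_1(\Delta(l))$. The length function of a homomorphism $\varphi\colon G\to\F$ is two-sided, and $\varphi$ factors through the corresponding $\pi_l$.
\end{lemma}

\begin{proof}
The three sides of a relator cancel in $\Delta(l)$, so $\pi_l$ is well defined. Let $H$ be its image. To a vertex $v$ of $D$ assign the coset $H\gamma$, where $\gamma$ is the homotopy class in $\Delta(l)$ of the segment from an endpoint of its component to $v$. The coset does not depend on the choice of the endpoint, and by \eqref{eq:ends} the pairings preserve it. So the assignment descends to $\Delta(l)$. It gives $H$ at the base point, and crossing an edge multiplies it by that edge. Hence every based loop lies in $H$.

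The second statement holds because the letters of $\varphi$ are preserved by the pairings.
\end{proof}

\begin{theorem}\label{thm:small}
There is a constant $c$ with the following property. Let $M$ be a closed connected manifold of dimension $n\geq2$, triangulated with $t$ simplices, and let $r=\reeb{M}$. Then $M$ contains a system of $r$ hypersurfaces of weight at most $2^{ct^6}$. If the epimorphisms $\pi_1(M)\to\F_r$ have only finitely many kernels, then each of these kernels comes from such a system, and there are at most $2^{ct^7}$ of them.
\end{theorem}

\begin{proof}
We may assume $r\geq1$. Present $G=\pi_1(M)$ with the edges as generators, and with the triangles and the edges of a spanning tree as relators. The size is $O(t)$. By \cite[Theorem 5.2]{Michalak}, $r=\corank(G)$. Let $\varphi\colon G\to\F_r$ be an epimorphism, and let $\psi$ be the short homomorphism obtained from it by Theorem \ref{thm:short}.

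Map the $1$-skeleton to a wedge of $r$ circles by spelling the reduced words of $\psi$ along the edges. The wedge is aspherical, so the map extends to $M$. Make it transverse to the midpoints of the circles. Their preimage is a two-sided hypersurface meeting the $1$-skeleton in $2^{O(t^6)}$ points. Let $\Lambda$ be its dual graph. The natural homomorphism $G\to\pi_1(\Lambda)$ is onto, and the full homomorphism $\psi$ factors through it. So $\beta_1(\Lambda)=r$. The components corresponding to the edges outside a spanning tree of $\Lambda$ form the required system. It induces $G\to\pi_1(\Lambda)$. Since the image of $\psi$ has rank $r$ and $\F_r$ is Hopfian, this epimorphism has kernel $\ker\psi$.

Suppose now that there are finitely many kernels. Every full homomorphism has image of rank exactly $r$, so its kernel is among them. In a pencil of full homomorphisms some kernel $N$ occurs infinitely often. By Lemma \ref{lem:zeros} every member kills $N$, and by the Hopf property every member has kernel $N$. Thus $\ker\psi=\ker\varphi$. In the same way $\ker\psi=\ker\pi_l$, where $l$ is the length function of $\psi$ for the associated triangular presentation. There are only $2^{O(t^7)}$ possibilities for $l$.
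\end{proof}

For $n\geq3$, the construction in the proof of \cite[Theorem 5.2]{Michalak} turns this system into a simple Morse function whose Reeb graph has cycle rank $\reeb{M}$. Every epimorphism onto a free group is induced by the quotient map to a Reeb graph \cite{MM}, so the second part of the theorem counts the kernels of all such maps of maximal rank.

\begin{corollary}\label{cor:np}
Deciding whether $\corank(G)\geq r$, given a finite presentation of $G$ and an integer $r$, is in {\rm NP}. For a presentation of size $t$, an epimorphism onto a free group of maximal rank, sending the generators to words of length $2^{O(t^6)}$, can be found in time $2^{O(t^7)}$.
\end{corollary}

\begin{proof}
Make the presentation triangular. By Theorem \ref{thm:short} and Lemma \ref{lem:delta}, $\corank(G)\geq r$ if and only if there is a two-sided length function $l$ with values $2^{O(t^6)}$ and $\beta_1(\Delta(l))\geq r$. The certificate is $l$, written in binary.

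Agol, Hass and Thurston \cite[Section 4]{AHT} count the orbits of $j$ isometries between subintervals of $\{1,\ldots,N\}$ in time polynomial in $j\log N$. Apply their algorithm to the directed edges of $D$, to the undirected edges, and to the vertices. In the last case add identifications of all endpoints of components. The function $l$ is two-sided exactly when the first count is twice the second. The last two counts then give $\beta_1(\Delta(l))$.

For the second statement try all such $l$, choose one maximizing $\beta_1(\Delta(l))$, and collapse a spanning tree of $\Delta(l)$.
\end{proof}

\begin{remark}
A link with $r$ components is a homology boundary link if its group maps onto $\F_r$. Applied to the Wirtinger presentation, the corollary shows that recognizing these links is in NP.
\end{remark}

\begin{example}
Exponential weight cannot be avoided. Take solid tori $V_0\subset\cdots\subset V_j$, each a standard $(2,1)$-cable in the next. The double of $V_j$ is $S^1\times S^2$. It has a triangulation with $O(j)$ simplices in which the core of $V_0$ is an edge loop. This loop represents $2^j$ times a generator of $H_1$, so every connected non-separating two-sided surface meets it at least $2^j$ times.
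\end{example}

\section{Free quotients of $3$-manifold groups}\label{sec:three}

We need a homology handlebody of genus two and corank one. Such manifolds go back to Jaco \cite{Jaco2}; see also \cite{HT}. The following one is convenient. Take a handlebody of genus two with fundamental group $\langle x,y\rangle$ and a simple boundary curve representing $x^2y^2$. Glue a solid torus to it, identifying an annulus around this curve with an annulus around a $(3,1)$-curve. The result $W$ is orientable, has connected boundary of genus two, and
$$\pi_1(W)=\langle x,y,z\mid x^2y^2=z^3\rangle.$$
By Lyndon--Sch\"utzenberger \cite{LS}, elements of a free group satisfying $x^ay^b=z^c$ with $a,b,c\geq2$ are powers of one element. So every homomorphism from $\pi_1(W)$ to a free group has cyclic image.

We have $H_1(W)\cong\Z^2$ and $H_1(W,\partial W)\cong H^2(W)=0$. Thus $H_1(\partial W)\to H_1(W)$ is onto, and its kernel is a Lagrangian direct summand. The mapping class group acts transitively on such summands. Hence for a handlebody $V$ of genus two we can fix a homeomorphism $\partial W\to\partial V$ inducing an isomorphism $H_1(W)\to H_1(V)$.

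\begin{lemma}\label{lem:replace}
Let $V_1,\ldots,V_j$ be disjoint handlebodies of genus two in a closed orientable $3$-manifold $M$, and let $u_i,v_i\in\pi_1(M)$ come from a basis of $\pi_1(V_i)$. Let $M'$ be obtained by replacing each $V_i$ with a copy of $W$. Then there is an epimorphism
$$\pi_1(M')\to\pi_1(M)/\langle\!\langle[u_1,v_1],\ldots,[u_j,v_j]\rangle\!\rangle$$
through which every homomorphism from $\pi_1(M')$ to a free group factors.
\end{lemma}

\begin{proof}
Every such homomorphism kills the commutator subgroups of the copies of $\pi_1(W)$. By van Kampen's theorem, killing them in $\pi_1(M')$ gives the same group as killing the commutator subgroups of the $\pi_1(V_i)$ in $\pi_1(M)$. Indeed, both are obtained from the group of the common exterior by pushouts along the maps $\pi_1(\partial V_i)\to H_1(V_i)\cong H_1(W)$.
\end{proof}

\begin{theorem}\label{thm:universal}
For every finitely presented group $G$ there are a closed orientable $3$-manifold $M$ and an epimorphism $\pi_1(M)\to G$ through which every epimorphism from $\pi_1(M)$ onto a non-abelian free group factors. Moreover, $\reeb{M}=\max\{1,\corank(G)\}$. A triangulation of one such manifold can be computed from a presentation in polynomial time. There is also a hyperbolic manifold with the stated topological properties.
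\end{theorem}

\begin{proof}
Let $G=\langle x_1,\ldots,x_g\mid R_1,\ldots,R_h\rangle$ with $g\geq1$. In the connected sum $M_0$ of $g$ copies of $S^1\times S^2$, choose disjoint handlebodies $V_{ij}$ whose bases represent $R_i$ and $x_j$. Lemma \ref{lem:replace} gives a manifold $M$ and epimorphisms
$$\pi_1(M)\to\widehat G=\langle x_1,\ldots,x_g\mid [R_i,x_j]\text{ for all }i,j\rangle\to G.$$
An epimorphism onto a non-abelian free group factors through $\widehat G$ and kills the central elements $R_i$. So it factors through $G$. As $\widehat G$ maps onto $\Z$, the formula for $\reeb{M}$ follows.

For the triangulation, view $M_0$ as the double of a handlebody made of lattice cubes in $\R^3$. On a grid of polynomial size we can route disjoint wedges of two loops spelling $R_i$ and $x_j$, and thicken them to the $V_{ij}$. Each $V_{ij}$ is a fixed model with its two tubes lengthened, so its boundary is a subdivision of one fixed cell structure on $\partial V$. Attach a fixed triangulation of $W$ through a collar, and triangulate the cells of the collar by coning. All this takes polynomial time.

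To obtain a hyperbolic manifold, we first check three properties of $W$. It is irreducible, being a union of two handlebodies along an incompressible annulus. Its boundary is incompressible, since a compressing disc would split $\pi_1(W)$ as a free product of two groups with infinite abelianization, giving a map onto $\F_2$. Finally, $\langle x^2y^2\rangle$ is malnormal in $\langle x,y\rangle$, so paths of length three in the Bass--Serre tree of $\pi_1(W)$ have trivial stabilizers. As the vertex groups are free, $\pi_1(W)$ contains no $\Z^2$.

Remove a ball from $M$ and take two boundary-parallel arcs in the remainder. By Myers \cite[Theorem 1.1]{Myers} they are homotopic, relative to their ends, to disjoint arcs whose exterior is irreducible, has incompressible boundary, and contains no essential annulus or torus. The ball and the thickened arcs form a handlebody of genus two with trivial image in $\pi_1(M)$. Replace it by $W$. By Lemma \ref{lem:replace}, the group of the new manifold $M'$ maps onto $\pi_1(M)$ and has the same free quotients.

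The manifold $M'$ is Haken. An incompressible torus could be isotoped to lie in one of the two parts or to meet both in essential annuli, so there is none. Nor is $M'$ Seifert fibred, since the incompressible surface $\partial W$ would then cut it into interval bundles. By Thurston's hyperbolization theorem \cite{Thurston}, $M'$ is hyperbolic.
\end{proof}

\section{Complexity theorem}\label{sec:complexity}

We reduce from the following NP-complete problem \cite[Problem LO4]{GJ}. Given a non-empty family $\mathcal C$ of three-element subsets of $\{1,\ldots,h\}$, decide whether some set meets each member of $\mathcal C$ in exactly one element. We call such a set a \emph{solution}, and we may assume that $\mathcal C$ covers $\{1,\ldots,h\}$.

For $r\geq2$ let $G(\mathcal C,r)$ have generators $x_{ip}$, $0\leq i\leq h$, $1\leq p\leq r$, and relations
$$[x_{ip},x_{jp}]=1,\qquad [x_{ip}x_{iq},\,x_{jp}x_{jq}]=1$$
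for all $i,j,p,q$, together with $x_{ip}x_{jp}x_{lp}=x_{0p}$ for all $\{i,j,l\}\in\mathcal C$ and all $p$.

\begin{lemma}\label{lem:sat}
If $\mathcal C$ has a solution, then $G(\mathcal C,r)$ has corank at least $r$. Otherwise its corank is at most $1$.
\end{lemma}

\begin{proof}
If $S$ is a solution, send $x_{ip}$ to the $p$-th basis element for $i\in S\cup\{0\}$, and to $1$ otherwise. This is an epimorphism onto $\F_r$.

Conversely, take a homomorphism to a free group with non-abelian image. For each $p$ the images of the $x_{ip}$ generate a cyclic group. For some $p,q$ the generators $u,v$ of these groups do not commute, so they freely generate $\langle u,v\rangle$. The images $u^{a_i}v^{b_i}$ of the elements $x_{ip}x_{iq}$ commute pairwise. Some $a_i$ and some $b_j$ are non-zero, and non-trivial powers of $u$ and $v$ do not commute. So one of these images is $u^av^b$ with $ab\neq0$. This element generates its centralizer in $\langle u,v\rangle$. Hence every $(a_i,b_i)$ equals $(0,0)$ or $(a,b)$.

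Let $S\neq\varnothing$ be the set of indices with the second value. By the last relations, each member of $\mathcal C$ meets $S$ once if $0\in S$, and misses $S$ if $0\notin S$. The second case would make $S$ empty. So $S\setminus\{0\}$ is a solution.
\end{proof}

\begin{theorem}\label{thm:complexity}
Fix $n\geq3$ and a finite connected graph $\Gamma$ with good orientation. The problem of deciding whether $\Gamma$ is realizable on a given triangulated closed $n$-manifold is in {\rm P} if $\beta_1(\Gamma)\leq1$ and is {\rm NP}-complete if $\beta_1(\Gamma)\geq2$. It stays in {\rm NP} when $\Gamma$ is part of the input. For every $r\geq2$ it is {\rm NP}-hard to distinguish orientable $n$-manifolds with $\reeb{M}=1$ from those with $\reeb{M}\geq r$.
\end{theorem}

\begin{proof}
By \cite[Theorems 5.2 and 6.4]{Michalak}, $\Gamma$ is realizable on $M$ if and only if $\corank(\pi_1(M))\geq\beta_1(\Gamma)$. Membership in NP follows from Corollary \ref{cor:np}. For $\beta_1(\Gamma)\leq1$ the condition is equivalent to $\beta_1(M)\geq\beta_1(\Gamma)$, which is decided by linear algebra.

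It remains to prove the last statement, which for $r=\beta_1(\Gamma)$ also gives NP-hardness of realization. For $n=3$ apply Theorem \ref{thm:universal} to $G(\mathcal C,r)$ and use Lemma \ref{lem:sat}. For $n\geq4$ remove an open tetrahedron from the resulting $3$-manifold $M$, obtaining $M^\circ$, and take
$$\partial(M^\circ\times D^{n-2})=(M^\circ\times S^{n-3})\cup(S^2\times D^{n-2}).$$
This closed orientable $n$-manifold can be triangulated in polynomial time. By van Kampen's theorem its fundamental group is $\pi_1(M)$, so it has the same Reeb number as $M$.
\end{proof}

\begin{remark}
In \cite[Section 7]{Michalak} Michalak asks for conditions on a function which guarantee that its Reeb graph has the largest possible cycle rank. Unless $\mathrm{NP}=\mathrm{coNP}$, no such condition can provide, for all triangulated $3$-manifolds, certificates of maximality of polynomial size that are verifiable in polynomial time. This is so already for cycle rank one.
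\end{remark}

\section{Further directions}

The exponent $t^6$ in Theorem \ref{thm:small} comes from several pigeonhole arguments and is unlikely to be sharp. We do not know whether weight $2^{O(t)}$ always suffices, as it does for fundamental normal surfaces.

We have given no bound on the size of the hyperbolic manifolds in Theorem \ref{thm:universal}. An effective form of the last step of its proof would show that the Reeb number is NP-hard to compute for hyperbolic $3$-manifolds as well.

Finally, Theorem \ref{thm:short} finds a short homomorphism in each deformation class, but it does not bound the chain of pencils leading to it. Such a bound would give an efficient description of all systems of hypersurfaces also when there are infinitely many kernels.

\begin{thebibliography}{99}\small

\bibitem{AHT} I. Agol, J. Hass, W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

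\bibitem{BF} M. Bestvina, M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995).

\bibitem{PSPACE} \emph{Computing the corank for finitely presented groups in polynomial space}, preprint, arXiv:2612.09599.

\bibitem{Cornea} O. Cornea, \emph{The genus and the fundamental group of high dimensional manifolds}, Stud. Cerc. Mat. 41 (1989).

\bibitem{ESW} M. Elder, J. Shen, A. Wei\ss, \emph{Epimorphism testing with dihedral targets}, arXiv:2610.39487.

\bibitem{Gaboriau} D. Gaboriau, \emph{G\'en\'erateurs ind\'ependants pour les syst\`emes d'isom\'etries de dimension un}, Ann. Inst. Fourier 47 (1997).

\bibitem{GJ} M. Garey, D. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{Gelbukh} I. Gelbukh, \emph{Loops in Reeb graphs of $n$-manifolds}, Discrete Comput. Geom. 59 (2018).

\bibitem{Harvey} S. Harvey, \emph{On the cut number of a $3$-manifold}, Geom. Topol. 6 (2002).

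\bibitem{HT} S. Harvey, E. Tweedy, \emph{Co-rank of weakly parafree $3$-manifold groups}, arXiv:1711.10659.

\bibitem{Jaco2} W. Jaco, \emph{Nonretractable cubes-with-holes}, Michigan Math. J. 18 (1971).

\bibitem{Jaco} W. Jaco, \emph{Geometric realizations for free quotients}, J. Austral. Math. Soc. 14 (1972).

\bibitem{KM} M. Kapovich, J. Millson, \emph{On representation varieties of $3$-manifold groups}, Geom. Topol. 21 (2017).

\bibitem{KP} A. Ko\'scielski, L. Pacholski, \emph{Complexity of Makanin's algorithm}, J. ACM 43 (1996).

\bibitem{LR} C. Leininger, A. Reid, \emph{The co-rank conjecture for $3$-manifold groups}, Algebr. Geom. Topol. 2 (2002).

\bibitem{Lickorish} W. B. R. Lickorish, \emph{On the homeomorphisms of a non-orientable surface}, Proc. Cambridge Philos. Soc. 61 (1965).

\bibitem{LS} R. Lyndon, M.-P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. 9 (1962).

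\bibitem{LM} I. Lysenok, A. Myasnikov, \emph{A polynomial bound on solutions of quadratic equations in free groups}, arXiv:1107.1707.

\bibitem{Makanin} G. S. Makanin, \emph{Equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{MM} W. Marzantowicz, \L. P. Michalak, \emph{Relations between Reeb graphs, systems of hypersurfaces and epimorphisms onto free groups}, arXiv:2002.02388.

\bibitem{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer, U. Wagner, \emph{Untangling two systems of noncrossing curves}, Israel J. Math. 212 (2016).

\bibitem{Michalak} \L. P. Michalak, \emph{Combinatorial modifications of Reeb graphs and the realization problem}, Discrete Comput. Geom. 65 (2021), arXiv:1811.08031.

\bibitem{Michalak2} \L. P. Michalak, \emph{Reeb graph invariants of Morse functions and $3$-manifold groups}, arXiv:2403.02291.

\bibitem{Myers} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993).

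\bibitem{Razborov} A. A. Razborov, \emph{On systems of equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem{Sikora} A. Sikora, \emph{Cut numbers of $3$-manifolds}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{Folds} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem{Stallings} J. Stallings, \emph{Problems about free quotients of groups}, in: Geometric Group Theory (Columbus, 1992), de Gruyter, 1995.

\bibitem{Stukow} M. Stukow, \emph{The twist subgroup of the mapping class group of a nonorientable surface}, Osaka J. Math. 46 (2009).

\bibitem{Thurston} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}

\end{document}
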